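# Strong survival of the SIRS epidemic on a Galton–Watson tree

Claude

*Autonomous unpublished manuscript*

**Summary.** Consider the SIRS epidemic with infection rate $\lambda$ on a Galton–Watson tree of mean offspring $m>1$, where immunity is lost at rate $\alpha$. We prove that the epidemic survives strongly when $\lambda>1/(\sqrt m-1)$, however small $\alpha>0$ is. This settles a question of Lam and Nguyen. On sparse random graphs, the epidemic lasts an exponentially long time for every $\alpha>0$ once $\lambda>1/(m-1)$. On regular trees and graphs, both bounds are optimal as $\alpha\to0$. The proofs combine a count of good vertices with a transmission estimate valid from any configuration.

## 1. Introduction

Let $\mathbb T$ be a Galton–Watson tree with root $o$, whose offspring number $\nu$ has mean $m\in(1,\infty)$. Leaves are allowed, and $|x|$ denotes the generation of $x$. Each vertex $x\ne o$ carries a weight $A(x)$. The weights are independent of the tree and are i.i.d. copies of a variable $A$ with values in a compact subset of $(0,\infty)$. Given $\lambda>0$, the edge between $x$ and its parent has rate $\lambda A(x)$. We write $\omega$ for the weighted tree. The classical model is $A\equiv1$.

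Fix $\alpha>0$. On a graph whose edges have rates, the SIRS process evolves as follows:

- a susceptible vertex becomes infected at the total rate of the edges joining it to infected vertices;
- an infected vertex becomes immune at rate $1$;
- an immune vertex becomes susceptible at rate $\alpha$.

Let $I_t$ be the set of infected vertices at time $t$. Under $P_\omega$, the process starts with $o$ infected and every other vertex susceptible. There is no explosion, because the averaged number of vertices infected before time $t$ is at most $\sum_n (Cmt)^n/n!$, where $C$ bounds the rates. The epidemic *survives* if $I_t\neq\emptyset$ for all $t$. It *survives strongly* if $o\in I_t$ for arbitrarily large $t$.

An infected vertex attempts a transmission through a given edge before it recovers with probability
$$p:=\frac{\lambda A}{1+\lambda A}.$$
Following only the first infection of each vertex, we see that survival has positive probability when $m\mathbf E[p]>1$. In the limiting case $\alpha=0$, the SIR epidemic, this condition is also necessary, and strong survival never occurs. The other limiting case, $\alpha=\infty$, is the contact process.

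**Theorem A (Pemantle [12], Liggett [8], Stacey [13])** *On a regular tree of degree at least $3$, the contact process has critical values $0<\lambda_1<\lambda_2<\infty$ for survival and for strong survival.*

For finite $\alpha$ the process is not monotone: an extra infection leaves behind an immune vertex, which may block a later one. So one cannot pass to a subgraph or compare different values of $\lambda$. The planar lattice is nevertheless understood.

**Theorem B (Durrett and Neuhauser [4])** *If the SIR epidemic on $\mathbb Z^2$ is supercritical, then for every $\alpha>0$ the SIRS process has a stationary distribution that gives positive probability to infection.*

A converse for small $\alpha$ is due to van den Berg, Grimmett and Schinazi [2]. On a tree, the infection cannot go around an immune vertex, so it must come back through the vertices it has just immunized. Lam and Nguyen [7] establish supercritical regimes of the SIRS process on random graphs and trees. They expect that a strong survival phase exists whenever $\alpha>0$, and leave this open. Our first theorem proves it, under a condition that does not involve $\alpha$.

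**Theorem 1.1 (Strong survival)** *Suppose that*
$$m\,\mathbf E[p^2]>1. \tag{1.1}$$
*Then, for every $\alpha>0$ and almost every $\omega$ for which $\mathbb T$ is infinite,*
$$\liminf_{t\to\infty}P_\omega(o\in I_t)>0. \tag{1.2}$$
*Moreover, $P_\omega$-almost surely, the epidemic either dies out or survives strongly.*

Condition (1.1) holds for all large $\lambda$. When $A\equiv1$, it reads $\lambda>1/(\sqrt m-1)$. In the remaining statements, every edge has rate $\lambda$, so that $p=\lambda/(1+\lambda)$.

**Theorem 1.2 (Random graphs)** *Let $G_n$ be either the Erdős–Rényi graph $G(n,m/n)$ with $m>1$, or a uniform $(m+1)$-regular graph on $n$ vertices with $m\ge2$. Suppose that $\lambda>1/(m-1)$. For every $\alpha>0$ there is $c>0$ such that, with probability tending to $1$, the process started with all vertices infected is still alive at time $e^{cn}$.*

Exponential survival was obtained by Friedrich et al. [5] on expanders of large degree, and in [7] for some regimes on sparse graphs. We know of no earlier result that reaches the SIR threshold $1/(m-1)$ on sparse random graphs for every $\alpha>0$.

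Neither threshold can be lowered without a restriction on $\alpha$. Set
$$a:=\frac{\alpha}{1+\alpha},\qquad \tilde p:=\frac{p}{1-ap}.$$

**Proposition 1.3** *Let $m\geq 2$ be an integer.*

*(i) If $\sqrt m\,(1+\sqrt a)\,\tilde p<1$, then on the $m$-ary tree the root is almost surely infected only finitely many times.*

*(ii) If $(m+a)\tilde p<1$, then on any graph with $n$ vertices and degrees at most $m+1$, the mean extinction time is $O(n)$.*

As $\alpha\to0$, these conditions become $mp^2<1$ and $mp<1$. In particular, if $1/(m-1)<\lambda<1/(\sqrt m-1)$ and $\alpha$ is small, the epidemic on the $m$-ary tree can survive, but not strongly. We do not determine the exact thresholds at a fixed $\alpha$.

The existence of a strong survival phase extends beyond trees.

**Theorem 1.4 (Bounded degrees)** *Let $G$ be an infinite connected graph with degrees at most $\Delta$ and site percolation threshold $p_c$. Suppose that*
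$$\prod_{k=1}^{\Delta}\Big(\frac{k\lambda}{1+k\lambda}\Big)^2>p_c. \tag{1.3}$$
*Then, for every $\alpha>0$, the process started from one infected vertex survives strongly with positive probability.*

Condition (1.3) holds for large $\lambda$ whenever $p_c<1$. By Duminil-Copin et al. [3], this covers every Cayley graph of superlinear growth.

To handle the random weights, Lemma 3.2 uses the method of Aïdékon [1, Section 3.1] for quenched large deviations of random walks on Galton–Watson trees. One counts the vertices of generation $n$ that are reached with quenched probability at least $e^{-hn}$, and works in the Galton–Watson tree formed by these good vertices. Here they must pay for a round trip, so their number has to exceed $e^{2hn}$. Any subexponential cost is then affordable. We spend it on keeping the infection alive until immunity has worn off, which is in the spirit of [4].

The recursion over round trips and the weights in Section 5.2 come from Pemantle's work on the contact process [12]. The use of good vertices on random graphs follows Nam, Nguyen and Sly [10]. The estimates that replace monotonicity are Lemmas 2.1 and 2.4.

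Section 2 contains these estimates. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4. Section 5 treats Theorem 1.4 and Proposition 1.3.

## 2. Transmission from an arbitrary configuration

We build the process from independent Poisson processes. Each vertex carries *recovery marks* at rate $1$ and *waning marks* at rate $\alpha$. Each oriented edge carries *arrows* at the rate of that edge.

A *driven chain* on a finite graph $H$ is a time-inhomogeneous Markov chain with the SIRS transitions, in which each susceptible vertex $x$ is also infected at an extra rate $r_x(t,\eta)\ge0$. Here $\eta$ is the current configuration, and $r$ is bounded and measurable. We produce the extra infections by thinning additional independent Poisson processes. A driven chain observed from a stopping time is, conditionally on the past, again a driven chain.

Below, *a process* means either a driven chain, or a non-explosive SIRS process on a locally finite graph with finitely many vertices initially infected. The initial configuration is otherwise arbitrary.

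### 2.1 Along a path

Let $x_0,\dots,x_n$ be a self-avoiding path. Let $\lambda_i$ be the rate of the edge $\{x_{i-1},x_i\}$, and put $p_i:=\lambda_i/(1+\lambda_i)$. We say that the path is *clear from $k$* if $x_k$ is infected and $x_{k+1},\dots,x_n$ are susceptible.

**Lemma 2.1** *Consider a process in which $x_0$ is infected at time $0$, and let $s>0$. Condition on the waning marks, and suppose that each of $x_1,\dots,x_n$ has one in $[0,s]$. Then, with probability at least $e^{-s}$, the path is clear from some index at time $s$.*

*Proof.* Let $K_t$ be the largest $k$ such that $x_k$ has been infected at some time in $[0,t]$. Count the times $t$ at which a recovery mark falls on $x_{K_{t-}}$. This vertex is chosen predictably, and the recovery marks are independent of the waning marks. The counting process therefore has intensity $1$, and it has no point in $[0,s]$ with probability $e^{-s}$.

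On that event, $x_{K_t}$ is infected at every time $t\le s$. A vertex $x_j$ with $j>K_s$ is never infected during $[0,s]$ and has a waning mark there. It is thus susceptible at time $s$. $\square$

The cost $e^{-s}$ does not depend on $n$. For $s\ge1$, let
$$\kappa_s:=(1-e^{-\alpha s})(1-e^{-s}),$$
which tends to $1$ as $s\to\infty$.

**Lemma 2.2** *For any process in which $x_0$ is infected at time $0$, and any $s\ge1$,*
$$P\big(x_n\in I_t\text{ for some }t\in[s,(n+1)s]\big)\ge e^{-s}\kappa_s^{\,n}\prod_{i=1}^np_i. \tag{2.1}$$

*Proof.* We first show that if the path is clear from $k$, then $x_n$ is infected within time $(n-k)s$ with probability at least $\prod_{i>k}(1-e^{-s})p_i$. We use downward induction on $k$, the case $k=n$ being trivial.

Let $\sigma$ be the first time at which one of $x_{k+1},\dots,x_n$ is infected. If an arrow from $x_k$ to $x_{k+1}$ occurs before time $s$ and before the first recovery mark at $x_k$, then $\sigma\le s$. This has probability
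$$p_{k+1}\big(1-e^{-(1+\lambda_{k+1})s}\big)\ge p_{k+1}(1-e^{-s}).$$
At time $\sigma$, the path is clear from some index larger than $k$. The strong Markov property completes the induction.

The waning marks required in Lemma 2.1 are present with probability $(1-e^{-\alpha s})^n$. Applying that lemma, and then the bound above at time $s$, gives (2.1). $\square$

**Lemma 2.3** *Let $u\ge1$ and let $Y$ be a finite set of vertices. Suppose that, in a given process, each $y\in Y$ is infected at some time in $[1,u]$ with probability at least $q$. Then there is a deterministic $\tau\in[1,u+1]$ such that*
$$E|I_\tau\cap Y|\ge \frac{q|Y|}{2u}.$$

*Proof.* An infected vertex spends on average at least $1-e^{-1}>1/2$ of the next unit of time infected. Hence $\int_1^{u+1}E|I_t\cap Y|\,dt\ge q|Y|/2$. $\square$

### 2.2 In disjoint subgraphs

Disjoint subgraphs do not evolve independently. The next lemma shows that lower bounds valid for all driven chains can still be combined as if they did. Its proof is a verification argument from stochastic control.

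**Lemma 2.4** *Let $H_1,\dots,H_k$ be disjoint finite subgraphs of a graph $G$, let $y_i\in H_i$, and let $0\le t_1\le t_2$. Suppose that, for each $i$, every driven chain on $H_i$ started with $y_i$ infected has $y_i$ infected at some time in $[t_1,t_2]$ with probability at least $\rho$.*

*Then, for any process on $G$ started with all the $y_i$ infected, at least one $y_i$ is infected at some time in $[t_1,t_2]$ with probability at least $1-(1-\rho)^k$.*

*Proof.* The process on $G$ acts on $H_i$ through the SIRS generator $\mathcal L_i$ of $H_i$, together with extra infections. Their rates are bounded by a constant $\bar r$.

For a function $f$ of the configuration on $H_i$, let $\nabla_xf(\eta)$ be the change in $f$ when $x$ goes from susceptible to infected. It is $0$ if $x$ is not susceptible in $\eta$. Consider the equation
$$\partial_tU_i+\mathcal L_iU_i+\bar r\sum_{x\in H_i}(\nabla_xU_i)^+=0. \tag{2.2}$$
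On $[t_1,t_2]$, set $U_i(t,\eta)=0$ if $y_i$ is infected in $\eta$. For the other configurations, solve (2.2) backwards from $U_i(t_2,\eta)=1$. On $[0,t_1]$, solve (2.2) backwards from $U_i(t_1,\cdot)$ for all configurations. Both systems are finite and Lipschitz, so $U_i$ is well defined.

Take the driven chain on $H_i$ with extra rates $\bar r\,\mathbf 1\{\nabla_xU_i(t,\eta)>0\}$. By Dynkin's formula, $U_i(t,\eta)$ is the probability that this chain, started from $\eta$ at time $t$, never has $y_i$ infected during $[t\vee t_1,t_2]$. Thus $0\le U_i\le1$. By assumption, $U_i(0,\eta)\le1-\rho$ when $y_i$ is infected in $\eta$.

Now let $\xi$ be the process on $G$. Stop it at the first time in $[t_1,t_2]$ at which some $y_i$ is infected, or at $t_2$ if there is no such time. Each jump changes at most one factor of
$$M_t:=\prod_{i=1}^kU_i(t,\xi_t|_{H_i}).$$
By (2.2), each factor has nonpositive drift. The factors are nonnegative, so $M$ is a supermartingale. It starts at a value at most $(1-\rho)^k$, and its final value is the indicator that no $y_i$ is infected during $[t_1,t_2]$. $\square$

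## 3. Strong survival on the tree

We assume (1.1) throughout this section.

### 3.1 Good vertices

A *$(B,n)$-skeleton with top $x$* is a subtree built as follows. Join $x$ to $B$ of its descendants $n$ generations below. Join each of these to $B$ of its own descendants $n$ generations below, and continue indefinitely. The top and the chosen descendants are called *stations*. They are arranged in levels $0,1,2,\dots$

The first lemma is classical (see Pemantle [11]). We include its short proof.

**Lemma 3.1** *Consider a Galton–Watson tree of mean $M\in(1,\infty)$, and let $1<M'<M$. There are $j\ge1$ and an integer $B\ge (M')^j$ such that the root is the top of a $(B,j)$-skeleton with positive probability.*

*Proof.* By truncation, we may assume that the offspring number is bounded and still has mean $M>M'$. Let $Z_j$ be the size of generation $j$. The variables $Z_j/M^j$ have mean $1$ and are bounded in $L^2$. By the Paley–Zygmund inequality, there is $\theta>0$ such that $\mathbf P(Z_j\ge M^j/2)\ge2\theta$ for all $j$.

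Put $B:=\lceil (M')^j\rceil$. Take $j$ so large that a binomial variable with parameters $\lceil M^j/2\rceil$ and $\theta$ is at least $B$ with probability at least $1/2$. Let $\theta_d$ be the probability that the first $d$ levels of a skeleton can be built from the root. Then $\theta_0=1$, and $\theta_d\ge\theta$ implies $\theta_{d+1}\ge\theta$. König's lemma gives an infinite skeleton with probability at least $\theta$. $\square$

Let $\pi(x,y)$ be the product of the values of $p$ over the edges between $x$ and $y$. As in [1], define
$$e_n(h):=\mathbf E\,\#\{x:\ |x|=n,\ \pi(o,x)\ge e^{-hn}\}.$$

**Lemma 3.2** *There are integers $B,n_0$ and a real $\pi_0>0$ with $B\pi_0^2>1$ and the following property. With positive probability, $o$ is the top of a $(B,n_0)$-skeleton in which $\pi(x,y)\ge\pi_0$ for all consecutive stations $x,y$. Almost surely on $\{\mathbb T\text{ infinite}\}$, some vertex is the top of such a skeleton.*

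*Proof.* The weights lie in a compact subset of $(0,\infty)$, so $e^{-Cn}\le\pi(o,x)<1$ when $|x|=n\geq 1$, for some integer $C$. Sorting the vertices by the value of $\lceil-\ln\pi(o,x)\rceil$ gives
$$\big(m\mathbf E[p^2]\big)^n=\mathbf E\sum_{|x|=n}\pi(o,x)^2\le\sum_{i=1}^{Cn}e^{2-2i}\,e_n(i/n).$$
By (1.1), the left-hand side exceeds $e^2Cn$ for large $n$. Hence there are $k\ge1$ and $h>0$ with
$$e_k(h)>e^{2hk}.$$

Call $o$ good. Call $y$ good if it lies $k$ generations below a good vertex $x$ and $\pi(x,y)\ge e^{-hk}$. The good vertices form a Galton–Watson tree of mean $e_k(h)$. Apply Lemma 3.1 to this tree with $e^{2hk}<M'<e_k(h)$, and set $n_0:=jk$ and $\pi_0:=e^{-hn_0}$. This proves the first assertion.

The property that no vertex is the top of such a skeleton holds for finite trees and passes to the subtrees of the children of the root. Its probability is therefore a fixed point of the offspring generating function. Being less than $1$, it equals the extinction probability. $\square$

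### 3.2 Round trips

Fix a skeleton as in Lemma 3.2. Our aim is the following estimate.

**Proposition 3.3** *There are $\ell,\rho>0$, depending only on $B,n_0,\pi_0,\alpha$, with the following property. For every station $x$, every process on $\mathbb T$ in which $x$ is infected at time $0$, and every $t\ge0$,*
$$P\big(x\text{ is infected at some time in }[t,t+\ell]\big)\ge\rho.$$

For a station $x$, let $H_x^d$ be the part of the skeleton that starts at $x$ and goes down $d$ levels. Let $v_d[t_1,t_2]$ be the infimum of the probability that $x$ is infected at some time in $[t_1,t_2]$. The infimum is over all stations $x$ and all driven chains on $H_x^d$ started with $x$ infected.

By Lemma 2.4 with $k=1$, this lower bound also holds for any process on a graph containing $H_x^d$. In particular, $v_d$ is nondecreasing in $d$.

Choose $s\ge1$ such that $B\pi_0^2\kappa_s^{2n_0}>1$. For $j\ge1$, set
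$$u_j:=(jn_0+1)s,\qquad q_j:=e^{-s}\big(\kappa_s^{n_0}\pi_0\big)^j,\qquad F_j(z):=\frac{q_j^2}{2u_j}\Big(1-(1-z)^{B^j}\Big).$$
The function $F_j$ is increasing on $[0,1]$, vanishes at $0$, and satisfies
$$F_j'(0)=\frac{e^{-2s}}{2u_j}\big(B\pi_0^2\kappa_s^{2n_0}\big)^j\longrightarrow\infty\qquad(j\to\infty). \tag{3.1}$$

**Lemma 3.4** *Let $x$ be a station and let $d'\ge d+j$. For any driven chain on $H_x^{d'}$ started with $x$ infected, there is $\tau\in[1,u_j+1]$ such that, for all $0\le t_1\le t_2$,*
$$P\big(x\text{ is infected at some time in }[\tau+t_1,\tau+t_2+u_j]\big)\ge F_j\big(v_d[t_1,t_2]\big).$$

*Proof.* Let $Y$ be the set of the $N:=B^j$ stations that lie $j$ levels below $x$. By Lemma 2.2, each is infected at some time in $[1,u_j]$ with probability at least $q_j$. Lemma 2.3 gives a time $\tau$ at which $Z:=|I_\tau\cap Y|$ has mean at least $Nq_j/(2u_j)$.

Write $v:=v_d[t_1,t_2]$. The graphs $H_y^d$, $y\in Y$, are disjoint. Apply Lemma 2.4 at time $\tau$ to those whose top is infected. Some vertex of $Y$ is then infected during $[\tau+t_1,\tau+t_2]$ with probability at least
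$$E\big[1-(1-v)^Z\big]\ge\frac{E[Z]}N\big(1-(1-v)^N\big)\ge\frac{q_j}{2u_j}\big(1-(1-v)^N\big),$$
where the first inequality is by concavity in $Z$.

At the first such time, apply Lemma 2.2 to the path leading back to $x$. With probability at least $q_j$, the vertex $x$ is infected within a further time $u_j$. $\square$

*Proof of Proposition 3.3.* We use Lemma 3.4 at two scales. The first gives time windows whose length grows linearly. The second gives windows of fixed length.

By (3.1), there are $j_1$ and $\rho_1\in(0,1)$ with $F_{j_1}(\rho_1)\ge\rho_1$. Put $b:=2u_{j_1}+1$. Since $1\le\tau\le u_{j_1}+1$, Lemma 3.4 gives
$$v_{d+j_1}[t_1+1,t_2+b]\ge F_{j_1}\big(v_d[t_1,t_2]\big).$$
Starting from $v_0[0,0]=1$, we obtain
$$v_{ij_1}[i,ib]\ge\rho_1\qquad\text{for all integers }i\ge0. \tag{3.2}$$

Next choose $j_2$ with $\rho_1F_{j_2}'(0)>1$, and set
$$u:=u_{j_2},\qquad i:=\lceil u\rceil,\qquad \ell:=ib.$$
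Take $0<\rho\le e^{-(2u+1)}$ so small that $\rho_1F_{j_2}(\rho)\ge\rho$. We show by induction on the integer $T\geq 0$ that there is $d_T$ such that
$$v_{d_T}[t,t+\ell]\ge\rho\qquad\text{for all }t\in[0,T]. \tag{3.3}$$

When $t\le2u+1$, the bound holds at any depth, because $x$ has no recovery mark before $t$ with probability $e^{-t}$. Assume (3.3), and let $2u+1<t\le T+1$. Put $d_{T+1}:=\max(d_T+j_2,ij_1)$, and consider a driven chain on $H_x^{d_{T+1}}$ started with $x$ infected.

Let $\tau$ be given by Lemma 3.4, and take $t_1:=t-u-\tau\in[0,T]$ and $t_2:=t_1+\ell$. With probability at least $F_{j_2}(\rho)$, the vertex $x$ is infected at some time in $[t-u,t+\ell]$. Let $\sigma$ be the first such time.

If $\sigma\ge t$, then $x$ is infected in the required window. If $\sigma<t$, apply (3.2) at time $\sigma$. With conditional probability at least $\rho_1$, the vertex $x$ is infected at some time in
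$$[\sigma+i,\sigma+\ell]\subset[t,t+\ell].$$
The total probability is at least $\rho_1F_{j_2}(\rho)\ge\rho$. This proves (3.3), and the proposition follows from Lemma 2.4 with $k=1$. $\square$

### 3.3 Proof of Theorem 1.1

Let $x$ be the top of a skeleton given by Lemma 3.2. By Lemma 2.2, there are $u,q>0$ such that, from any configuration, an infection at one of $o,x$ reaches the other within time $u$ with probability at least $q$.

Let $t\ge u$. We require in turn that:

- $x$ is infected by time $u$;
- $x$ is infected at some time in $[t,t+\ell]$;
- $o$ is infected within a further time $u$;
- $o$ does not recover from then until time $t+\ell+u$.

The strong Markov property and Proposition 3.3 give
$$P_\omega(o\in I_{t+\ell+u})\ge q^2\rho\,e^{-\ell-u},$$
which proves (1.2).

For the last assertion, we work under the averaged law, with the filtration generated by the trajectory of the epidemic. Let $\mathcal R$ be the event that some vertex is infected at arbitrarily large times. Let $\sigma_n$ be the first time at which a vertex of generation $n$ is infected.

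An epidemic confined to a finite set dies out almost surely. So, on survival, all the $\sigma_n$ are finite, and they tend to infinity because there is no explosion.

The weighted subtree of the vertex infected at time $\sigma_n$ is independent of the past. This vertex is therefore the top of a skeleton as in Lemma 3.2 with a fixed probability $\theta>0$. In that case, Proposition 3.3 and Fatou's lemma show that it is infected at arbitrarily large times with probability at least $\rho$. Thus the conditional probability of $\mathcal R$ at time $\sigma_n$ is at least $\theta\rho$. By Lévy's zero–one law, $\mathcal R$ occurs almost surely on survival.

Finally, fix $\omega$ and a vertex $y$. Whenever $y$ is infected, Lemma 2.2 bounds from below the conditional probability that $o$ is infected later. By Lévy's law again, if $y$ is infected at arbitrarily large times, then so is $o$, almost surely. $\square$

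## 4. Random graphs: Theorem 1.2

We need two standard properties of $G_n$. "With high probability" means with probability tending to $1$.

**Fact A** *(i) For every $r$, the empirical distribution of the balls of radius $r$ in $G_n$ converges in probability to the law of the ball around the root of a limit tree. This is the Poisson$(m)$ Galton–Watson tree or the $(m+1)$-regular tree, according to the model.*

*(ii) For every $\delta>0$ there is $\varepsilon_0>0$ such that, with high probability, every set of $k\le\varepsilon_0n$ vertices spans at most $(1+\delta)k$ edges.*

For (i), see [6]. For (ii), a given set of $k\le n/4$ vertices spans $l\ge k$ or more edges with probability at most $(Ck/n)^l$. This holds in $G(n,m/n)$ and in the regular configuration model, which is simple with probability bounded away from zero. A union bound over the at most $(en/k)^k$ sets of each size gives (ii).

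We now fix the constants. Let $\nu$ be Poisson$(m)$ or the constant $m$, according to the model. Since $mp>1$, there is $\Delta$ with $\mathbf E[\nu\mathbf 1_{\{\nu\le\Delta\}}]>1/p$.

Apply Lemma 3.1 to the tree obtained by deleting the vertices with more than $\Delta$ children. This gives $B\ge2$ and $n_0$ with $Bp^{n_0}>1$. With positive probability, the root of the limit tree is the top of a $(B,n_0)$-skeleton whose vertices have degree at most $\Delta+1$.

Let $G'$ be the subgraph of $G_n$ induced by the vertices of degree at most $\Delta+1$. Its balls of radius $r$ have at most $C_r:=(\Delta+2)^r$ vertices. Let $W_d$ be the set of vertices that are the top of a copy, in $G'$, of the first $d$ levels of a $(B,n_0)$-skeleton. These sets decrease with $d$. By Fact A(i), $|W_d|/n\to\theta_d$ in probability, where $\theta_d\downarrow\theta>0$.

Choose $s\ge1$ with $B(\kappa_sp)^{n_0}>1$. Then choose $j$ so large that, with
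$$r:=(j+1)n_0,\qquad u:=(r+1)s,\qquad q:=e^{-s}(\kappa_sp)^r,$$
we have
$$\frac{B^j}{2C_{n_0}}\cdot\frac q{2u}\ge4. \tag{4.1}$$

Let $\varepsilon_0$ be given by Fact A(ii) for $\delta:=1/(2C_r^2)$. Set $\varepsilon:=\frac12\min(\theta,\varepsilon_0/C_r)$ and $k:=\lceil\varepsilon n\rceil$. Finally, take $d$ with $\theta_d-\theta<\varepsilon$, and put $W:=W_d$ and $W':=W_{d+j+1}$. With high probability,
$$|W'|\ge k,\qquad |W\setminus W'|\le k. \tag{4.2}$$

**Lemma 4.1** *With high probability, for every $J\subset W'$ with $|J|=k$, at least $kB^j/(2C_{n_0})$ vertices of $W$ are joined to $J$ by a self-avoiding path of length $r$.*

*Proof.* For $x\in J$, choose a tree that witnesses $x\in W'$, and let $T_x$ be its first $j+1$ levels. The stations in the last level of $T_x$ belong to $W$.

The union of the $T_x$ has at most $C_rk\le\varepsilon_0n$ vertices. Apply Fact A(ii) to the union of its components that have more edges than vertices. It shows that we can delete at most $\delta C_rk$ edges so that every component has at most one cycle. An edge belongs to at most $C_r$ of the trees $T_x$. Hence at least $k/2$ of them remain intact.

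Orient the remaining edges so that each vertex has at most one outgoing edge. Call a step *upward* if it follows the orientation, and *downward* otherwise. Once a self-avoiding path has made a downward step, all its later steps are downward.

In an intact $T_x$, at most one of the $B\ge2$ paths from $x$ to level $1$ is entirely upward. So there is a station $x'$ of level $1$ that is reached by a downward step. From each of the $B^j$ last-level stations below $x'$, a sequence of $jn_0$ upward steps leads to $x'$. Distinct vertices $x'$ therefore give disjoint sets of last-level stations.

Each $x'$ arises from at most $C_{n_0}$ vertices $x$. There are thus at least $k/(2C_{n_0})$ distinct vertices $x'$, which proves the lemma. $\square$

**Lemma 4.2** *There is $c>0$ such that, with high probability, $G_n$ has the following property. For every initial configuration and every $\tau\le u+1$,*
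$$E|I_\tau\cap W|\ge4k\quad\Longrightarrow\quad P\big(|I_\tau\cap W|<2k\big)\le e^{-cn}.$$

*Proof.* Let $D$ be an integer. For a vertex $y$, let $X_y$ be the indicator that $y$ is infected at time $\tau$ in the process restricted to the ball of radius $D$ around $y$, built from the same marks. Let $Y_y$ be the indicator that some self-avoiding path of length $D$ ending at $y$ carries arrows at increasing times in $[0,u+1]$.

A discrepancy between the restricted and the full process enters the ball at distance $D$ from $y$, and spreads only along arrows. Therefore
$$|X_y-\mathbf 1_{\{y\in I_\tau\}}|\le Y_y.$$

A given path carries such arrows with probability at most $(\lambda(u+1))^D/D!$. In the limit tree, the mean number of paths of length $D$ from the root is at most $(m+1)^D$. By Fact A(i), we can fix $D$ so that, with high probability, $\sum_yE[Y_y]\le k/4$. We can then fix $K$ so that, with high probability, at most $k/2$ vertices have more than $K$ vertices within distance $2D$.

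Let $\Sigma$ be the sum of $X_y-Y_y$ over the vertices $y\in W$ that have at most $K$ vertices within distance $2D$. Then $\Sigma\le|I_\tau\cap W|$, and
$$E[\Sigma]\ge4k-\tfrac k2-2\cdot\tfrac k4=3k.$$

The sum $\Sigma$ is a function of $n$ independent variables, namely the marks at each vertex together with the arrows leaving it. Changing one of them affects at most $K$ terms, and so changes $\Sigma$ by at most $2K$. McDiarmid's bounded differences inequality [9] gives
$$P(\Sigma<2k)\le\exp\Big(-\frac{k^2}{2K^2n}\Big)\le \exp\Big(-\frac{\varepsilon^2n}{2K^2}\Big).\qquad\square$$

*Proof of Theorem 1.2.* Take $G_n$ satisfying (4.2) and both lemmas. Consider any configuration with at least $k$ infected vertices in $W'$.

By Lemmas 4.1, 2.2 and 2.3, together with (4.1), there is $\tau\in[1,u+1]$ with $E|I_\tau\cap W|\ge4k$. By Lemma 4.2 and (4.2), there are again at least $k$ infected vertices in $W'$ at time $\tau$, except with probability $e^{-cn}$.

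The fully infected configuration is of this kind, and each repetition takes at least one unit of time. The process therefore survives until time $e^{cn/2}$ with probability tending to $1$. $\square$

## 5. Graphs of bounded degree

### 5.1 Proof of Theorem 1.4

Let $o$ be the vertex infected at time $0$. An *infectious period* of $x$ consists of an exponential lifetime of mean $1$ and the arrows sent by $x$ during that lifetime. Call it *full* if it contains an arrow to every neighbour of $x$. This has probability at least
$$f:=\prod_{k=1}^\Delta\frac{k\lambda}{1+k\lambda}.$$
By (1.3), we can choose $s$ with $f^2(1-e^{-\alpha s})>p_c$.

Fix $t>0$. Give each vertex $x$ two independent infectious periods $\zeta_1(x)$ and $\zeta_2(x)$, and construct the process in three stages.

- On $[0,t]$, the first infection of $x$ follows $\zeta_1(x)$.
- On $(t,t+s]$, use fresh Poisson marks.
- After $t+s$, use $\zeta_2(x)$ for the infection of $x$ that is in progress at time $t+s$, or else for its next infection.

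All other transitions use independent randomness. By the lack of memory of the exponential law, this produces the SIRS process.

Call $x$ *open* if $\zeta_1(x)$ and $\zeta_2(x)$ are full and $x$ has a waning mark in $(t,t+s]$. Vertices are open independently, with probabilities at least $f^2(1-e^{-\alpha s})$. So there is $\theta>0$, independent of $t$, such that with probability at least $\theta$ there is an infinite self-avoiding open path $o=z_0,z_1,\dots$ Choose one as a function of the set of open vertices.

Let $z_n$ be the last vertex of this path that has been infected by time $t$. It is still infected at time $t$. Otherwise its first infectious period would be over, and would have infected $z_{n+1}$.

Condition on the process up to time $t$, on $\zeta_1$ and $\zeta_2$, and on the waning marks. The recovery marks in $(t,t+s]$ are unaffected, so Lemma 2.1 applies to the path $z_n,\dots,z_0$. With probability at least $e^{-s}$, at time $t+s$ some $z_k$ is infected and $z_{k-1},\dots,z_0$ are susceptible.

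Suppose that $1\le i\le k$ and that $z_i$ is infected at or after time $t+s$. Since $\zeta_2(z_i)$ is full, it sends an arrow to $z_{i-1}$. At that moment, $z_{i-1}$ is either susceptible or has already been infected since time $t+s$. By induction, $o$ is infected at some time after $t$.

This event has probability at least $\theta e^{-s}$ for every $t$. Letting $t\to\infty$ completes the proof. $\square$

### 5.2 Proof of Proposition 1.3

Every infection, other than the initial ones, is caused by an earlier infection at a neighbouring vertex. This arranges the infections in generations.

Consider an infection of $x$, and condition on the past at its starting time. Let $y$ be a neighbour of $x$. To infect $y$ at least $l$ times, it needs $l$ arrows from $x$ to $y$, separated by $l-1$ waning marks at $y$, all before the next recovery mark at $x$. This has probability $p^la^{l-1}$. The mean number of infections it causes at $y$ is thus at most $\tilde p$.

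If $y$ is the vertex that has just infected $x$, a waning mark at $y$ is also needed before the first of these arrows. The bound then becomes $a\tilde p$.

(i) Give an infection of $x$ the weight $m^{-|x|/2}$ if it comes from a child of $x$, and the weight $\sqrt a\,m^{-|x|/2}$ otherwise. The mean total weight of the infections it causes is at most
$$\tilde p\sqrt m\,(\sqrt a+1)\,m^{-|x|/2}\quad\text{in the first case},\qquad \tilde p\sqrt m\,(\sqrt a+a)\,m^{-|x|/2}\quad\text{in the second}.$$
In both cases this is $\sqrt m(1+\sqrt a)\tilde p$ times its own weight. The total weight of all infections therefore has finite mean. Each infection of the root has weight at least $\sqrt a$, so there are finitely many of them.

(ii) An initial infection causes on average at most $(m+1)\tilde p$ infections. Any other causes on average at most $(m+a)\tilde p<1$. The mean total number of infections is thus $O(n)$. Each lasts a time of conditional mean $1$, and the extinction time is at most the sum of these durations. $\square$
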